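\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, hyperref}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\begin{document}
\title{Exponential sums over primes for almost all denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\alpha=a/q+\epsilon$, where $a/q$ is a reduced fraction, $q\le N^{1/2}$ and $|\epsilon|\le 1/(qN^{1/2})$, and put $B:=\max(q,qN|\epsilon|)$. We prove that for all but $o(N^{1/2})$ values of $q$ the estimate
\[
\Bigl|\sum_{n<N}\Lambda(n)e(n\alpha)\Bigr|\le N^{o(1)}\Bigl(\frac{N}{B}+N^{23/32}\Bigr)
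\]
holds for every $a$ and every $\epsilon$. The recently proved Generalized Riemann Hypothesis, which is one of our inputs, gives the exponent $3/4$ by the classical argument.
\end{abstract}

\maketitle

\section{Introduction}

What the circle method can say about primes depends largely on the size of
\[
S_N(\alpha):=\sum_{n<N}\Lambda(n)e(n\alpha).
\]
Every real $\alpha$ has a representation
\begin{equation}
\alpha=\frac{a}{q}+\epsilon,\qquad (a,q)=1,\qquad 1\le q\le N^{1/2},\qquad |\epsilon|\le \frac{1}{qN^{1/2}},
\label{eq:Approx}
\end{equation}
and we put $B:=\max(q,qN|\epsilon|)$, so that $B\le N^{1/2}$. The bound
\[
|S_N(\alpha)|\le N^{o(1)}\Bigl(\frac{N}{B^{1/2}}+N^{\theta}\Bigr)
\]
is due to Vinogradov \cite{Vinogradov} for $\theta=4/5$, to Maynard, Pandey and Radziwi\l\l\ \cite{MPR} for $\theta=19/24$, and to Wang and Li \cite{WangLi} for $\theta=63/80$.

These results have been overtaken by the Generalized Riemann Hypothesis (GRH), the statement that no Dirichlet $L$-function has a zero with $\Re(s)>1/2$. A proof, formalized in Lean, was released in November 2026 by Alp\"oge, working with Claude \cite{Alpoge}; see \cite{Banks} and \cite[Theorem 1.1]{Liu} for written accounts. We take this theorem as given throughout. By an argument going back to Hardy and Littlewood \cite{HardyLittlewood} (see also \cite{BakerHarman}), it implies that
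\begin{equation}
S_N(\alpha)=\frac{\mu(q)}{\phi(q)}\sum_{n<N}e(n\epsilon)+O(N^{1/2+o(1)}B^{1/2}).
\label{eq:GRH}
\end{equation}
The main term is $O(N^{1+o(1)}/B)$, and so the exponent to beat is now $3/4$. It corresponds to square-root cancellation in each character sum modulo $q$, with no cancellation between different characters. We go below it for almost every denominator, uniformly in the numerator.

\begin{thrm}\label{thrm:MainThm}
Let $N\ge 4$ and $0\le\delta\le 1/32$. There is a set $\cE$ of at most $N^{1/2-4\delta}/\log N$ integers, which is empty if $\delta=1/32$, such that
\[
\Bigl|\sum_{n<N}\Lambda(n)e(n\alpha)\Bigr|\le N^{o(1)}\Bigl(\frac{N}{B}+N^{23/32+\delta}\Bigr)
\]
for every $\alpha$ of the form \eqref{eq:Approx} with $q\notin\cE$.
\end{thrm}

Since $3/4=23/32+1/32$, the endpoint $\delta=1/32$ is the bound supplied by \eqref{eq:GRH}. For smaller $\delta$ we have not been able to remove the exceptional set. Thus the exponent $3/4$ is not improved here for an individually prescribed $\alpha$.

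Theorem \ref{thrm:MainThm} comes from an estimate of Bombieri--Vinogradov type for the largest error in \eqref{eq:GRH}. For $q\le N^{1/2}$ let
\[
E_q:=\max_{(a,q)=1}\ \max_{|\epsilon|\le 1/(qN^{1/2})}\Bigl|S_N\Bigl(\frac{a}{q}+\epsilon\Bigr)-\frac{\mu(q)}{\phi(q)}\sum_{n<N}e(n\epsilon)\Bigr|.
\]

\begin{thrm}\label{thrm:MeanValue}
For $N\ge 4$ we have
\[
\Bigl(\frac{1}{N^{1/2}}\sum_{q\le N^{1/2}}E_q^4\Bigr)^{1/4}\le N^{23/32+o(1)}.
\]
\end{thrm}

In particular, for fixed $\kappa>3/8$, almost all members of any set of $N^{\kappa}$ denominators admit a power saving over $N^{3/4}$. The difficulty lies in the maximum over $a$, since Parseval's identity already gives square-root cancellation for a typical $\alpha$. For the average in Theorem \ref{thrm:MeanValue}, both \eqref{eq:GRH} and the large sieve give only $N^{3/4+o(1)}$. The bound $N^{5/2+o(1)}$ for the fourth moment on the minor arcs, which Li and Liu \cite{LiLiu} recently derived from a zero-free half-plane, sits at the same threshold.

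The proof uses the Heath-Brown identity and the duality argument familiar from the Hal\'asz--Montgomery method \cite{Montgomery}. These reduce matters to counting relations $m\alpha\approx m'\alpha'$ modulo one between points where $S_N$ is large. Relations of this kind are central to the work of Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT}, and Pandey and Radziwi\l\l\ \cite{PandeyRadziwill} also use multiplicative structure to stop an exponential sum from concentrating on few frequencies. We count the relations by combining Mahler's transference theorem with a mean square estimate which follows from GRH.

Section \ref{sec:Outline} describes the idea. Section \ref{sec:Proposition} establishes Proposition \ref{prpstn:LargeValues}, a bound for the number of large values of $S_N$, and Section \ref{sec:Deduction} derives both theorems from it.

\subsection*{Notation}
As usual $e(t):=e^{2\pi it}$, and $\Lambda$, $\mu$, $\phi$ are the functions of von Mangoldt, M\"obius and Euler. The distance from $t$ to the nearest integer is $\|t\|$, and $m\sim M$ stands for $M<m\le 2M$. By $X\lessapprox Y$ we mean that $X\ll_\eta N^{\eta}Y$ for every $\eta>0$. We assume throughout the proofs that $N$ is large. A subset of $\mathbb{R}/\mathbb{Z}$ is \emph{separated} if $\|\alpha-\alpha'\|\ge 1/N$ for any two distinct elements $\alpha,\alpha'$. The quality of the best rational approximation to one number, or to two numbers simultaneously, is measured by
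\begin{align*}
H(\alpha)&:=\min_{d\in\mathbb{Z}_{\ge 1}}\max\bigl(d,\,N\|d\alpha\|\bigr),\\
H(\alpha,\alpha')&:=\min_{d\in\mathbb{Z}_{\ge 1}}\max\bigl(d,\,N\|d\alpha\|,\,N\|d\alpha'\|\bigr).
\end{align*}
Both quantities lie in $[1,N]$.

\section{Outline}\label{sec:Outline}

Suppose that $|S_N(\alpha)|\ge V$ on a separated set $\cA$ which avoids the major arcs. The large sieve gives $|\cA|\lessapprox N^2/V^2$. When $V=N^{3/4}$ this allows one large value for each denominator $q\le N^{1/2}$, so it is this bound that we must improve.

Replace $S_N(\alpha)$ by a bilinear sum $\sum a_mc_ke(\alpha mk)$ with $m\sim M$. Summing over $\cA$ and applying Cauchy--Schwarz in $k$ leads to
\begin{equation}
|\cA|^2V^2\lessapprox \frac{N^2}{M^2}\sum_{\alpha,\alpha'\in\cA}r_M(\alpha,\alpha'),
\label{eq:Sketch}
\end{equation}
where
\begin{equation}
r_M(\alpha,\alpha'):=\#\Bigl\{m,m'\sim M:\ \|m\alpha-m'\alpha'\|\le \frac{M}{N}\Bigr\}.
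\label{eq:rDef}
\end{equation}
The expected size of $r_M$ is $M^3/N$, which is acceptable once $V$ is larger than $(MN)^{1/2}$. However, $r_M$ might be $1$ for most pairs in $\cA$ even when its expected size is tiny. Then \eqref{eq:Sketch} says only that $V\lessapprox N/M$. If $n$ is a product of four factors of size $N^{1/4}$, the choices $M=N^{1/4}$ and $M=N^{1/2}$ therefore both lead back to $N^{3/4}$.

So we need to show that few pairs are related. A generic pair has $H(\alpha,\alpha')\approx N^{2/3}$. For $M<N^{1/3}$, a single relation forces the smaller bound $H(\alpha,\alpha')\ll D:=(MN)^{1/2}$. In other words $\alpha$ and $\alpha'$ share an unusually good denominator $d$. Given $\alpha$, there are about $D^2/N=M$ candidates for $d$. For each of them GRH gives square-root cancellation in mean square over the points $\alpha'$ with $\|d\alpha'\|\le D/N$, and so $\lessapprox ND/V^2$ of these points belong to $\cA$. Thus $\alpha$ is related to $\lessapprox (MN)^{3/2}/V^2$ elements of $\cA$, and \eqref{eq:Sketch} becomes
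\[
|\cA|\lessapprox \frac{N^{7/2}}{M^{1/2}V^4}.
\]

Apart from Type I sums, we can always arrange that $N^{1/4}\le M\le N^{2/5}$. This gives $|\cA|\lessapprox N^{27/8}/V^4$ for $V$ a little larger than $N^{7/10}$. The right hand side drops below the number of denominators at $V=N^{23/32}$.

\section{Proof of Proposition \ref{prpstn:LargeValues}}\label{sec:Proposition}

\begin{lmm}[Character sums]\label{lmm:GRH}
Let $\chi$ be a Dirichlet character modulo $d\le N$, let $|t|\le N^2$ and $1\le y\le N$, and let $I\subseteq[y,2y]$ be an interval. Then
\[
\sum_{n\in I}\Bigl(\Lambda(n)-\frac{d}{\phi(d)}\Bigr)\chi(n)n^{it}\lessapprox y^{1/2}.
\]
\end{lmm}
\begin{proof}
By GRH the function
\[
-\frac{L'}{L}(s,\chi)-\frac{d}{\phi(d)}L(s,\chi)
\]
is holomorphic for $\Re(s)>1/2$, the two poles at $s=1$ cancelling when $\chi$ is principal. GRH also implies that for each $\eta>0$ it is $O_\eta(d^\eta(2+|s|)^\eta)$ for $\Re(s)\ge 1/2+\eta$; see \cite[Section 5.7]{IwaniecKowalski}. Now apply Perron's formula, truncated at height $N$, and move the contour to $\Re(s)=1/2+\eta$.
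\end{proof}

The next lemma is a discrete form of a classical consequence of GRH, usually proved with Gallagher's lemma \cite{Gallagher}.

\begin{lmm}[Mean square for a fixed denominator]\label{lmm:MeanSquare}
Let $d$ be an integer with $1\le d\le D\le N$, and let $\cC$ be a separated set with $\|d\alpha\|\le D/N$ for all $\alpha\in\cC$. Then
\[
\sum_{\alpha\in\cC}|S_N(\alpha)|^2\lessapprox ND+\sum_{\alpha\in\cC}\frac{N^2}{H(\alpha)^2}.
\]
\end{lmm}
\begin{proof}
Put $f(n):=(\Lambda(n)-d/\phi(d))\mathbf{1}_{(n,d)=1}$. The terms with $(n,d)>1$ contribute $\lessapprox 1$ to $S_N(\alpha)$, while
\[
\sum_{\substack{n<N\\ (n,d)=1}}e(n\alpha)=\sum_{r\mid d}\mu(r)\sum_{n<N/r}e(rn\alpha)\ll\sum_{r\mid d}\min\Bigl(\frac{N}{r},\frac{1}{\|r\alpha\|}\Bigr)\lessapprox\frac{N}{H(\alpha)}.
\]
So we may replace $\Lambda$ by $f$. Split the range $n<N$ into $O(\log N)$ intervals $I\subseteq[y,2y]$. By duality it is enough to prove that
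\begin{equation}
\sum_{n\in I}f(n)\sum_{\alpha\in\cC}c_\alpha e(n\alpha)\lessapprox (ND)^{1/2}\qquad\text{whenever}\quad\sum_{\alpha\in\cC}|c_\alpha|^2=1.
\label{eq:Dual}
\end{equation}

Let $T:=D/d\ge 1$, and write each $\alpha\in\cC$ as $b_\alpha/d+\beta_\alpha$ with $b_\alpha\in\{0,\dots,d-1\}$ and $|\beta_\alpha|\le T/N$. Fix a smooth function $w$ supported on $[1/2,3]$ with $w=1$ on $[1,2]$. For $u$ modulo $d$, $v>0$, $\chi$ modulo $d$ and $t\in\mathbb{R}$, define
\begin{align*}
R(u,v)&:=w\Bigl(\frac{v}{y}\Bigr)\sum_{\alpha\in\cC}c_\alpha e\Bigl(\frac{b_\alpha u}{d}+\beta_\alpha v\Bigr),\\
\widehat{R}(\chi,t)&:=\frac{1}{2\pi\phi(d)}\sum_{u\Mod{d}}\overline{\chi}(u)\int_0^\infty R(u,v)v^{-it}\frac{dv}{v}.
\end{align*}
The inner sum in \eqref{eq:Dual} is $R(n,n)$. By orthogonality of characters and Mellin inversion, the left hand side of \eqref{eq:Dual} therefore equals
\begin{equation}
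\sum_{\chi\Mod{d}}\int_{-\infty}^{\infty}\widehat{R}(\chi,t)\sum_{n\in I}f(n)\chi(n)n^{it}\,dt.
\label{eq:Expanded}
\end{equation}
We have $|\cC|\le N$, and $|\beta_\alpha v|\le 3T$ on the support of $R$. Repeated integration by parts thus gives $\widehat{R}(\chi,t)\ll_j N(T/|t|)^j$ for every $j\ge 1$. Hence, for any fixed $\eta\in(0,1)$, the range $|t|>N^\eta T$ contributes $O_\eta(1)$ to \eqref{eq:Expanded}.

Next we apply Plancherel's theorem, and then extend the sum over reduced residues $u$ to all residues. This gives
\begin{align*}
\sum_{\chi\Mod{d}}\int_{-\infty}^\infty|\widehat{R}(\chi,t)|^2dt&\le\frac{1}{\phi(d)}\sum_{u\Mod{d}}\int_0^\infty|R(u,v)|^2\frac{dv}{v}\\
&\ll\frac{d}{\phi(d)y}\sum_{b=0}^{d-1}\int_0^{3N}\Bigl|\sum_{\substack{\alpha\in\cC\\ b_\alpha=b}}c_\alpha e(\beta_\alpha v)\Bigr|^2dv\lessapprox\frac{N}{y}.
\end{align*}
In the last step we used the mean value theorem of \cite{MontgomeryVaughan}, noting that for fixed $b$ the frequencies $\beta_\alpha$ differ by at least $1/N$. By Lemma \ref{lmm:GRH} and Cauchy--Schwarz, the range $|t|\le N^\eta T$ therefore contributes
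\[
\lessapprox y^{1/2}(dN^\eta T)^{1/2}\Bigl(\frac{N}{y}\Bigr)^{1/2}=N^{\eta/2}(ND)^{1/2}
\]
to \eqref{eq:Expanded}. As $\eta$ is arbitrary, \eqref{eq:Dual} follows.
\end{proof}

We now turn to the function $r_M$ of \eqref{eq:rDef}.

\begin{lmm}[Transference]\label{lmm:Transference}
There is an absolute constant $C$ such that, for $1\le M\le N^{1/2}$ and all real $\alpha,\alpha'$,
\[
r_M(\alpha,\alpha')\ll\frac{M^3}{N}+\frac{MN}{H(\alpha,\alpha')^2}\mathbf{1}_{H(\alpha,\alpha')\le C(MN)^{1/2}}.
\]
\end{lmm}
\begin{proof}
Write $r:=r_M(\alpha,\alpha')$ and $H:=H(\alpha,\alpha')$. We may suppose that $r\ge 1$. Consider the parallelepiped
\[
\cK:=\Bigl\{(m,m',b)\in\mathbb{R}^3:\ |m|,|m'|\le 2M,\ |m\alpha-m'\alpha'-b|\le\frac{M}{N}\Bigr\},
\]
of volume $32M^3/N$, and let $\lambda_1\le\lambda_2\le\lambda_3$ be its successive minima with respect to $\mathbb{Z}^3$. We use three standard facts.
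\begin{itemize}
\item (Lattice points, \cite{BHW}): $|\cK\cap\mathbb{Z}^3|\ll\prod_{i=1}^3(1+1/\lambda_i)$.
\item (Minkowski, \cite[Chapter VIII]{Cassels}): $\lambda_1\lambda_2\lambda_3\asymp N/M^3$.
\item (Mahler, \cite[Chapter VIII]{Cassels}): some non-zero linear form with integer coefficients is $O(1/\lambda_3)$ throughout $\cK$.
\end{itemize}
Since $r\ge 1$ we have $\lambda_1\le 1$, so the first two facts give
\begin{equation}
r\ll\frac{(1+\lambda_2)(1+\lambda_3)}{\lambda_1\lambda_2\lambda_3}\ll\frac{M^3}{N}(1+\lambda_3^2).
\label{eq:Minima}
\end{equation}
Write the form given by the third fact as
\[
km-k'm'-db=d(m\alpha-m'\alpha'-b)-m(d\alpha-k)+m'(d\alpha'-k').
\]
Taking its maximum over $\cK$, we find that
\[
\frac{M|d|}{N}+2M|d\alpha-k|+2M|d\alpha'-k'|\ll\frac{1}{\lambda_3}.
\]
If $d=0$ then $(k,k')\ne(0,0)$, and so $\lambda_3\ll 1$. If $d\ne 0$ then the left hand side is at least $MH/N$, and so $\lambda_3\ll N/(MH)$. In both cases \eqref{eq:Minima} yields
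\[
r\le C_0\Bigl(\frac{M^3}{N}+\frac{MN}{H^2}\Bigr)
\]
with $C_0$ absolute. Finally, if $H^2>2C_0MN$ then $C_0MN/H^2<1/2\le r/2$, and this term can be absorbed into the left hand side.
\end{proof}

\begin{lmm}[Counting relations]\label{lmm:Relations}
Let $\cA\subseteq\mathbb{R}/\mathbb{Z}$ be finite, and let $\rho>0$ be such that
\begin{equation}
\#\Bigl\{\alpha\in\cA:\ \|d\alpha\|\le\frac{D}{N}\Bigr\}\le\rho D\qquad\text{whenever }d\in\mathbb{Z},\ 1\le d\le D\le N.
\label{eq:Spread}
\end{equation}
Then for $1\le M\le N^{1/2}$ we have
\[
\sum_{\alpha,\alpha'\in\cA}r_M(\alpha,\alpha')\lessapprox\frac{M^3}{N}|\cA|^2+\bigl(\rho^2MN+\rho M^{3/2}N^{1/2}\bigr)|\cA|.
\]
\end{lmm}
\begin{proof}
Fix $\alpha\in\cA$. Applying \eqref{eq:Spread} with $D=H(\alpha)$, and with $d$ attaining the minimum which defines $H(\alpha)$, we see that $H(\alpha)\ge 1/\rho$. The lattice
\[
\{(d,N(d\alpha-k)):\ d,k\in\mathbb{Z}\}\subseteq\mathbb{R}^2
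\]
has covolume $N$, and its non-zero vectors have sup norm at least $H(\alpha)$. It therefore has $O(D/H(\alpha)+D^2/N)$ non-zero points in $[-D,D]^2$. So for $1\le D\le N$ there are $O(\rho D+D^2/N)$ positive integers $d\le D$ with $\|d\alpha\|\le D/N$. Using \eqref{eq:Spread} for each of them, we obtain
\[
\#\{\alpha'\in\cA:\ H(\alpha,\alpha')\le D\}\ll\rho D\Bigl(\rho D+\frac{D^2}{N}\Bigr).
\]
Now apply Lemma \ref{lmm:Transference}, sorting the $\alpha'$ (including $\alpha'=\alpha$) by the size of $H(\alpha,\alpha')$. This gives
\begin{align*}
\sum_{\alpha'\in\cA}r_M(\alpha,\alpha')&\ll\frac{M^3}{N}|\cA|+\sum_{\substack{D=2^j,\ j\ge 0\\ D\le 2C(MN)^{1/2}}}\frac{MN}{D^2}\Bigl(\rho^2D^2+\frac{\rho D^3}{N}\Bigr)\\
&\lessapprox\frac{M^3}{N}|\cA|+\rho^2MN+\rho M^{3/2}N^{1/2}.
\end{align*}
It remains to sum over $\alpha$.
\end{proof}

\begin{lmm}[Type II estimate]\label{lmm:TypeII}
Let $\cA$ be a finite set satisfying \eqref{eq:Spread}, let $1\le M\le N^{1/2}$ and let $x\le N$. Let $a_m,c_k\lessapprox 1$ be supported on positive integers $m\sim M$ and $k\ll x/M$. Then
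\[
\Bigl(\sum_{\alpha\in\cA}\Bigl|\sum_{mk<N}a_mc_ke(\alpha mk)\Bigr|\Bigr)^2\lessapprox xM|\cA|^2+\Bigl(\frac{\rho^2xN^2}{M}+\frac{\rho xN^{3/2}}{M^{1/2}}\Bigr)|\cA|.
\]
\end{lmm}
\begin{proof}
Only $k\le K:=N/M$ contribute, so we may assume that $c_k=0$ for $k>K$. We first remove the condition $mk<N$. Let $N_0$ be the largest integer less than $N$. Let $g$ be the continuous function which equals $1$ on $[0,\log N_0]$, vanishes outside $[-1,\log(N_0+1)]$, and is linear on the two remaining intervals. Fourier inversion gives, for all positive integers $n$,
\[
\mathbf{1}_{n<N}=g(\log n)=\int_{-\infty}^{\infty}\kappa(t)n^{it}dt,\qquad \kappa(t)\ll\min\Bigl(\log N,\frac{1}{|t|},\frac{N}{t^2}\Bigr).
\]
Here $\int|\kappa|\ll\log N$, and the factors $m^{it}$, $k^{it}$ can be absorbed into $a_m$, $c_k$. So it suffices to bound $|\Sigma|^2$, where
\[
\Sigma:=\sum_{k\le K}c_k\sum_{\alpha\in\cA}\sum_{m\sim M}\xi_\alpha a_me(\alpha mk)
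\]
and the $\xi_\alpha$ are arbitrary complex numbers of modulus one.

Choose a Schwartz function $\Phi\ge 0$ with $\Phi\ge 1$ on $[0,1]$ whose Fourier transform is supported in $[-1,1]$. Poisson summation shows that $\sum_{k\in\mathbb{Z}}\Phi(k/K)e(k\vartheta)\ll K\mathbf{1}_{\|\vartheta\|\le 1/K}$. Since $\sum_k|c_k|^2\lessapprox x/M$, Cauchy--Schwarz gives
\[
|\Sigma|^2\lessapprox\frac{x}{M}\sum_{k\in\mathbb{Z}}\Phi\Bigl(\frac{k}{K}\Bigr)\Bigl|\sum_{\alpha\in\cA}\sum_{m\sim M}\xi_\alpha a_me(\alpha mk)\Bigr|^2\lessapprox\frac{xN}{M^2}\sum_{\alpha,\alpha'\in\cA}r_M(\alpha,\alpha').
\]
Lemma \ref{lmm:Relations} completes the proof.
\end{proof}

\begin{lmm}[Type I estimate]\label{lmm:TypeI}
If $H(\alpha)\ge N^{1/3}$ and $M\ll N^{3/5}$ then
\[
\sum_{m\le M}\min\Bigl(\frac{N}{m},\frac{1}{\|m\alpha\|}\Bigr)\lessapprox N^{2/3}.
\]
\end{lmm}
\begin{proof}
Dirichlet's theorem provides a reduced fraction $a_1/q_1$ with $q_1\le 2N^{2/3}$ and $|q_1\alpha-a_1|\le 1/(2N^{2/3})$. Then $N\|q_1\alpha\|<N^{1/3}\le H(\alpha)$, which forces $q_1\ge N^{1/3}$. Since $|\alpha-a_1/q_1|\le q_1^{-2}$, the sum is $\ll(N/q_1+M+q_1)\log N$ by \cite[Lemma 2.2]{Vaughan}.
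\end{proof}

\begin{lmm}\label{lmm:Combinatorial}
If $u_1,\dots,u_r\in[0,2/5]$ have sum $1$, then some subsum lies in $[1/4,2/5]$.
\end{lmm}
\begin{proof}
Suppose not, so that every $u_i$ is less than $1/4$. As long as two of the numbers have sum less than $1/4$, replace them by their sum. When this stops, all the numbers are still less than $1/4$, so there are at least five of them. The two smallest then have sum at most $2/5$. Their sum is also at least $1/4$, and it is a subsum of the original numbers. This is a contradiction.
\end{proof}

\begin{prpstn}\label{prpstn:LargeValues}
Fix $\eta>0$ and let $V\ge N^{7/10+\eta}$. Let $\cA$ be a separated set such that $H(\alpha)\ge N^{1/3}$ and $|S_N(\alpha)|\ge V$ for every $\alpha\in\cA$. Then
\[
|\cA|\lessapprox\frac{N^{27/8}}{V^4}.
\]
\end{prpstn}
\begin{proof}
We may assume that $\cA$ is non-empty. For $1\le d\le D\le N$, apply Lemma \ref{lmm:MeanSquare} to $\cC=\{\alpha\in\cA:\|d\alpha\|\le D/N\}$. This gives $|\cC|V^2\lessapprox ND+|\cC|N^{4/3}$, and the last term may be dropped because $V^2\ge N^{7/5}$. Hence \eqref{eq:Spread} holds with some
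\begin{equation}
\rho\lessapprox\frac{N}{V^2}.
\label{eq:Rho}
\end{equation}

For $n<N$ we have Heath-Brown's identity \cite{HeathBrown}
\[
\Lambda(n)=\sum_{j=1}^{4}(-1)^{j-1}\binom{4}{j}\sum_{\substack{n_1\cdots n_{2j}=n\\ n_{j+1},\dots,n_{2j}\le N^{1/4}}}(\log n_1)\mu(n_{j+1})\cdots\mu(n_{2j}).
\]
Insert this into $S_N(\alpha)$ and restrict each $n_i$ to a range $[N_i,2N_i)$, with $N_i\ge 1$ a power of two. This produces $\lessapprox 1$ sums, each retaining the condition $n_1\cdots n_{2j}<N$. The decomposition does not depend on $\alpha$, so one of these sums, say $F(\alpha)$, satisfies
\begin{equation}
|\cA|V\lessapprox\sum_{\alpha\in\cA}|F(\alpha)|.
\label{eq:Pigeonhole}
\end{equation}
Let $x:=N_1\cdots N_{2j}<N$ be the product of its lengths. Trivially $F(\alpha)\lessapprox x$, and so $x\ge N^{7/10}$.

Suppose that $N_i>x^{2/5}$ for some $i$. Since $x^{2/5}\ge N^{7/25}>N^{1/4}$, the variable $n_i$ carries the coefficient $1$ or $\log n_i$. Fix the other variables, whose product $m$ is $O(N^{3/5})$. Then $n_i$ runs over an interval inside $[1,N/m]$, and by partial summation the sum over $n_i$ is $\lessapprox\min(N/m,1/\|m\alpha\|)$. The divisor bound and Lemma \ref{lmm:TypeI} now give $F(\alpha)\lessapprox N^{2/3}$ for all $\alpha\in\cA$, contradicting \eqref{eq:Pigeonhole}.

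Thus $N_i\le x^{2/5}$ for every $i$, and by Lemma \ref{lmm:Combinatorial} some of the $N_i$ have product in $[x^{1/4},x^{2/5}]$. Let $m$ be the product of the corresponding variables, and $k$ the product of the others. Splitting $m$ into $O(1)$ dyadic ranges expresses $F(\alpha)$ in terms of the bilinear sums of Lemma \ref{lmm:TypeII}, with $x^{1/4}\ll M\ll x^{2/5}$. For such $M$ we have
\[
xM\ll N^{7/5},\qquad\frac{x}{M}\ll N^{3/4},\qquad\frac{x}{M^{1/2}}\ll N^{7/8}.
\]
Combining Lemma \ref{lmm:TypeII} with \eqref{eq:Rho} and \eqref{eq:Pigeonhole}, we obtain
\[
|\cA|^2V^2\lessapprox N^{7/5}|\cA|^2+\Bigl(\frac{N^{19/4}}{V^4}+\frac{N^{27/8}}{V^2}\Bigr)|\cA|.
\]
The first term on the right may be dropped, as $V^2\ge N^{7/5+2\eta}$. Moreover $V^2\ge N^{11/8}$, so that $N^{19/4}/V^4\le N^{27/8}/V^2$. Dividing by $|\cA|V^2$ proves the proposition.
\end{proof}

\section{Proof of Theorems \ref{thrm:MainThm} and \ref{thrm:MeanValue}}\label{sec:Deduction}

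To pass from separated points to denominators we need two elementary facts about the representation \eqref{eq:Approx}.

\begin{lmm}\label{lmm:Denominators}
If $\alpha$ is of the form \eqref{eq:Approx}, then $H(\alpha)\ge B/2$. Moreover, as $\alpha$ ranges over an arc of length $2/N$ in $\mathbb{R}/\mathbb{Z}$, only $O(1)$ denominators $q$ can occur in \eqref{eq:Approx}.
\end{lmm}
\begin{proof}
Choose integers $d\ge 1$ and $k$ with $H(\alpha)=\max(d,N|d\alpha-k|)$. If $k/d=a/q$ then $(d,k)$ is an integer multiple of $(q,a)$, and so $H(\alpha)\ge B$. Otherwise
\[
1\le|ad-kq|\le q|d\alpha-k|+d|q\alpha-a|\le\frac{2BH(\alpha)}{N},
\]
and so $H(\alpha)\ge N/(2B)\ge B/2$.

For the second claim, lift the arc to a real interval with midpoint $\alpha_0$. If a point of this interval satisfies \eqref{eq:Approx}, then $(q,a)$ is a primitive integer vector in the region
\[
|q|\le N^{1/2},\qquad |q\alpha_0-a|\le 2N^{-1/2}.
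\]
This is a symmetric parallelogram of area $8$. If its integer points are collinear then at most two of them are primitive. If they are not, then it contains $O(1)$ integer points in all, by Pick's theorem applied to their convex hull.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:MeanValue}]
Since $1/2+4\cdot 23/32=27/8$, we must show that
\begin{equation}
\sum_{q\le N^{1/2}}E_q^4\lessapprox N^{27/8}.
\label{eq:Target}
\end{equation}
The $q$ with $E_q\le 2N^{71/100}$ contribute $O(N^{334/100})$, which is acceptable. The others fall into $O(\log N)$ sets
\[
\mathcal{Q}_V:=\{q\le N^{1/2}:\ 2V<E_q\le 4V\},\qquad V\ge N^{71/100},
\]
so it is enough to prove that $|\mathcal{Q}_V|\lessapprox N^{27/8}/V^4$.

For $q\in\mathcal{Q}_V$ let $\alpha_q=a/q+\epsilon$ attain the maximum in the definition of $E_q$. By \eqref{eq:GRH} the corresponding $B$ satisfies $V^2\lessapprox NB$, and hence $B\ge N^{2/5}$. The main term in \eqref{eq:GRH} satisfies
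\begin{equation}
\frac{\mu(q)}{\phi(q)}\sum_{n<N}e(n\epsilon)\ll\frac{1}{\phi(q)}\min\Bigl(N,\frac{1}{|\epsilon|}\Bigr)\lessapprox\frac{N}{B},
\label{eq:MainTerm}
\end{equation}
and so is less than $V$ in absolute value. Therefore $|S_N(\alpha_q)|\ge V$. The first part of Lemma \ref{lmm:Denominators} gives $H(\alpha_q)\ge N^{1/3}$. By the second part, a greedy selection from the points $\alpha_q$ produces a separated set $\cA$ with $|\cA|\gg|\mathcal{Q}_V|$. Proposition \ref{prpstn:LargeValues}, with $\eta=1/100$, now gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:MainThm}]
By \eqref{eq:GRH} and \eqref{eq:Target}, there is an $L$ with $1\le L\le N^{o(1)}$ such that
\[
\max_{q\le N^{1/2}}E_q\le LN^{3/4},\qquad\sum_{q\le N^{1/2}}E_q^4\le LN^{27/8}.
\]
Let $\cE$ be the set of $q\le N^{1/2}$ with $E_q>L(\log N)N^{23/32+\delta}$. The first inequality shows that $\cE$ is empty when $\delta=1/32$, and the second shows that $|\cE|\le N^{1/2-4\delta}/\log N$. If $\alpha$ is of the form \eqref{eq:Approx} with $q\notin\cE$, then \eqref{eq:MainTerm} gives
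\[
|S_N(\alpha)|\lessapprox\frac{N}{B}+E_q\lessapprox\frac{N}{B}+N^{23/32+\delta}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alpoge}
L.~Alp\"oge (with Claude), announcement of a proof of the Riemann hypothesis and of GRH for Dirichlet $L$-functions, with accompanying Lean formalization, 20 November 2026, \url{https://alpo.ge/remark.pdf}.

\bibitem{BakerHarman}
R.~C. Baker and G.~Harman, \emph{Exponential sums formed with the M\"obius function}, J. London Math. Soc. (2) \textbf{43} (1991), 193--198.

\bibitem{Banks}
W.~D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.

\bibitem{BHW}
U.~Betke, M.~Henk and J.~M. Wills, \emph{Successive-minima-type inequalities}, Discrete Comput. Geom. \textbf{9} (1993), 165--175.

\bibitem{Cassels}
J.~W.~S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem{Gallagher}
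P.~X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.

\bibitem{HardyLittlewood}
G.~H. Hardy and J.~E. Littlewood, \emph{Some problems of `Partitio numerorum'; III: On the expression of a number as a sum of primes}, Acta Math. \textbf{44} (1923), 1--70.

\bibitem{HeathBrown}
D.~R. Heath-Brown, \emph{Prime numbers in short intervals and a generalized Vaughan identity}, Canad. J. Math. \textbf{34} (1982), 1365--1377.

\bibitem{IwaniecKowalski}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{LiLiu}
H.~Li and Z.~Liu, \emph{Fourth moments of prime exponential sums and exceptional sets for sums and differences of primes}, arXiv:2610.26756.

\bibitem{Liu}
B.~Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.

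\bibitem{MRT}
K.~Matom\"aki, M.~Radziwi\l\l\ and T.~Tao, \emph{Fourier uniformity of bounded multiplicative functions in short intervals on average}, Invent. Math. \textbf{220} (2020), 1--58.

\bibitem{MPR}
J.~Maynard, M.~Pandey and M.~Radziwi\l\l, \emph{Exponential sums over primes}, arXiv:2608.14777.

\bibitem{Montgomery}
H.~L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem{MontgomeryVaughan}
H.~L. Montgomery and R.~C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{PandeyRadziwill}
M.~Pandey and M.~Radziwi\l\l, \emph{$L^1$ means of exponential sums with multiplicative coefficients. I}, preprint, 2023.

\bibitem{Vaughan}
R.~C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd ed., Cambridge University Press, 1997.

\bibitem{Vinogradov}
I.~M. Vinogradov, \emph{The method of trigonometrical sums in the theory of numbers}, Interscience, 1954.

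\bibitem{WangLi}
T.-Z. Wang and X.~Li, \emph{Short Dirichlet polynomials and exponential sums over primes in number fields}, arXiv:2612.30274.

\end{thebibliography}

\end{document}
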